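# Fisher-Stefan-type models of biological invasion: Exact wave speed relations and convergence of perturbation series

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fisher-Stefan model has a sharp-fronted travelling wave for every speed $c<2$, and each speed corresponds to one value $\kappa(c)$ of the Stefan coefficient. This relationship is usually approximated by a few terms of a formal expansion for $|c|\ll1$ or $c\to-\infty$. We prove that both expansions are exact. The slow-wave series has radius of convergence exactly $2$, so it describes every invading wave, and the fast-wave series describes precisely the remaining waves, $c\le-2$. We also give a single series with rational coefficients that determines $\kappa(c)$ for all $c<2$. For the Porous-Fisher-Stefan model the slow-wave series has radius exactly $1/\sqrt2$, which again covers every invading wave. In contrast, the large-speed expansions for the Fisher-KPP and Porous-Fisher models diverge.

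## 1 Introduction

Populations of cells, plants and animals often advance or retreat behind a distinct edge. The Fisher-KPP model [1,2] produces neither an edge nor a retreat. Both are possible in the *Fisher-Stefan* model [3,4,5],

$$
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+u(1-u)\quad\text{for }x<L(t),\qquad u=0,\quad \frac{\mathrm dL}{\mathrm dt}=-\kappa\frac{\partial u}{\partial x}\quad\text{at }x=L(t).
$$

Its travelling waves invade when $0<c<2$ and recede when $c<0$. For $\kappa>0$ the wave is unique and attracts the spreading solutions [6,7]. Since the speed is what one observes, the function $\kappa(c)$ is the link between the model and data.

The review by Simpson and McCue [8], building on [4,5], describes this function through two formal approximations,

$$
\kappa=\sqrt3\,c+\frac{9\sqrt3-6}{5}c^2+\cdots\qquad(|c|\ll1),\tag{1}
$$

$$
\kappa=-1+\frac1{2c^2}+\cdots\qquad(c\to-\infty).\tag{2}
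$$

Similar truncated expansions are used with nonlinear diffusion [9,10] and with other boundary conditions [11]. Closed-form waves are known at $c=0$ and $c=-5/\sqrt6$ [5,12]. Benguria and Depassier [13] characterise the invading speed by a variational principle, and Crossley, Falcó and Baker [14] use variational methods to obtain lower bounds. Bui, van Heijster and Marangell [15] remark that no general formula relating the speed to the Stefan coefficient is known. To our knowledge, the ranges of convergence of (1) and (2) have not been determined.

We have two aims. The first is to determine these ranges and obtain one convergent formula for all Fisher-Stefan waves (Sections 2–5). The difficulty is that convergence depends on complex values of $c$, where ordering arguments in the phase plane are unavailable. The second is to compare the outcome with the Fisher-KPP and Porous-Fisher models (Section 6) and the Porous-Fisher-Stefan model (Appendix). No simulations are used. Every decimal number below is an evaluation of an explicit algebraic expression.

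## 2 Fisher-Stefan model: Phase plane and main result

A travelling wave is a profile $U(z)$ on $z=x-ct\le0$ with $U'<0$, $U(-\infty)=1$ and $U(0)=0$. Regarding $P=-U'$ as a function of $w=1-U$ gives

$$
P\frac{\mathrm dP}{\mathrm dw}=-cP+w(1-w),\qquad P(0)=0,\qquad P>0\text{ on }(0,1],\qquad \kappa=\frac{c}{P(1)}.\tag{3}
$$

There is at most one solution. Indeed, two solutions satisfy $(P-\tilde P)'=-w(1-w)(P-\tilde P)/(P\tilde P)$, so $|P-\tilde P|$ cannot increase from zero.

Define

$$
\sigma=\frac{c+\sqrt{c^2+4}}2,\qquad \gamma=\sigma^2,\qquad \theta=\frac{\gamma}{1+\gamma}=\frac12\left(1+\frac{c}{\sqrt{c^2+4}}\right),
$$

so that $c=\sigma-1/\sigma$. The speeds $c<2$ correspond to $0<\gamma<\gamma_*=3+2\sqrt2$ and to $0<\theta<\theta_*=(2+\sqrt2)/4$.

The function $q=P/\sqrt{c^2+4}$ satisfies $qq'=(1-2\theta)q+\theta(1-\theta)w(1-w)$. Substituting $q=\sum\theta^nq_n(w)$ gives $q_0=w$ and

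$$
wq_n'=(\delta_{n1}-\delta_{n2})w(1-w)-2q_{n-1}-\sum_{j=1}^{n-1}q_jq_{n-j}',\qquad q_n(0)=0,
$$

where $\delta_{nj}$ is the Kronecker symbol. Each $q_n$ is a polynomial with rational coefficients.

**Theorem 1.**

(i) *For every $c<2$,*

$$
\kappa(c)=\frac{2\theta-1}{\sum_{n\ge0}q_n(1)\theta^n}=\frac{2\theta-1}{1-\frac32\theta+\frac1{12}\theta^2+\frac{11}{144}\theta^3+\frac{611}{8640}\theta^4+\cdots}.\tag{4}
$$

*The series has radius of convergence exactly $\theta_*$, and $q_n(1)=\mathcal O(\theta_*^{-n})$.*

(ii) *The series (1) has radius of convergence exactly $2$. Its sum is $\kappa(c)$ for $-2<c<2$.*

(iii) *The series (2) converges if and only if $|c|\ge2$. Its sum is $\kappa(c)$ for $c\le-2$.*

To prove this we put $Y(\gamma)=\sigma P(1)$, so that $\kappa=(\gamma-1)/Y$. Since $c^2=(\gamma-1)^2/\gamma$, the disc $|c|<2$ corresponds conformally to

$$
\Omega=\{\gamma:|\gamma-1|^2<4|\gamma|\},
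$$

with $\operatorname{Re}\sigma>0$. Let $\mathcal K$ be the closed polygon, symmetric about the real axis, whose upper boundary joins in order the points

$$
3,\quad 3+\tfrac32i,\quad \tfrac{15}4+\tfrac{15}4i,\quad \tfrac52+\tfrac{17}4i,\quad \tfrac14+\tfrac{17}4i,\quad -\tfrac32+\tfrac52i,\quad -\tfrac32 .
$$

**Proposition 2.** *$Y$ extends to a bounded holomorphic function without zeros on $\Omega\cup\operatorname{int}\mathcal K$.*

We continue the trajectory with one parametrisation on $\mathcal K$ and another on the rest of $\Omega$. In both, $w$ is allowed to be complex.

Solutions are started with the Briot-Bouquet theorem [16]. Suppose that $\mathcal F$ and $v_0$ are holomorphic, $\mathcal F(0,v_0(\gamma),\gamma)=0$, and $\partial\mathcal F/\partial v$ is not a positive integer there. Then $s\,\mathrm dv/\mathrm ds=\mathcal F(s,v,\gamma)$ has a unique holomorphic solution near $s=0$ with $v(0)=v_0(\gamma)$, and this solution is holomorphic in $\gamma$. In every application below, $\operatorname{Re}\partial\mathcal F/\partial v<0$.

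In Sections 3–5, subscripts $1$ and $2$ denote real and imaginary parts.

## 3 Fisher-Stefan model: Complex speeds away from $c=2$

Our first parameter is the ratio $x=w(1-w)/(\sigma P)$, which runs from $1$ to $0$ along a wave. From now on $x$ has this meaning, and $y=1-x$. With primes denoting $\mathrm d/\mathrm dy$, consider

$$
y\psi'=\gamma^2-(3+\gamma\xi)\psi,\qquad \xi=\frac{2x}{1+\delta},\qquad \delta=\sqrt{1-xy\psi},\qquad \psi(0)=\frac{\gamma^2}{3+\gamma}.\tag{5}
$$

The principal root is defined, with $\operatorname{Re}\delta>0$, whenever $\psi\notin[4,\infty)$. We first solve (5) and then recover the wave.

**Lemma 3.** *For every $\gamma\in\mathcal K$, the solution of (5) exists on $0\le y\le1$, with $\operatorname{Re}\delta>0$.*

*Proof. Step 1: the range of $\xi$.* We claim that:

- **(A)** If $\operatorname{Re}\psi\le4$ and $\psi\ne4$, then $\xi$ lies in the convex hull of $\Xi_A=\{0,\ (1\pm i)/3,\ 1\pm i/3\}$.
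- **(B)** If $|\psi-5i|\le5$, then $\xi$ lies in the convex hull of $\Xi_B=\{0,\ 4/3,\ (4+i)/3,\ (\sqrt3+i)/3\}$.

If $xy\psi=0$ then $\xi=x$, so we may assume $xy\psi\ne0$.

In case (A), $\operatorname{Re}\delta^2\ge(2x-1)^2$, and hence $\operatorname{Re}\xi^{-1}\ge1$. The identity $x(\xi^{-2}-\xi^{-1})=y(\xi^{-1}-\psi/4)$ then gives $\operatorname{Re}\xi^{-2}\ge\operatorname{Re}\xi^{-1}$. With $t=|\xi_2|/\xi_1$, this says that $0<\xi_1\le(1-t^2)/(1+t^2)$. Therefore $t\le1$, $\xi_1\le1$ and $|\xi_2|\le t(1-t^2)/(1+t^2)<1/3$.

In case (B), put $\omega=(1-\delta)/(1+\delta)$. Then $|\omega|<1$, $\xi=x(1+\omega)$ and $\omega+\omega^{-1}+2=4/(xy\psi)$. Since $\operatorname{Im}\psi^{-1}\le-1/10$,

$$
(|\omega|^{-1}-|\omega|)\sin(\arg\omega)\ge\frac{2}{5xy}\ge\frac85 .
$$

Thus $\omega_2>0$ and $|\omega|<1/2$, so $0<\arg\xi<\pi/6$. Also $x|\omega|<1/3$, because otherwise $(9x^2-1)(1-x)\ge6/5$, which is false on $[0,1]$. This proves (B).

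*Step 2: invariant discs.* Take a disc $|\psi-\psi_c|\le\rho$ covered by (A) or (B), and let $\Xi$ be the corresponding set. Suppose that

$$
|\gamma^2-\psi_c(3+\gamma\xi)|<\rho\operatorname{Re}(3+\gamma\xi)\qquad\text{for all }\xi\in\Xi.\tag{6}
$$

By convexity, (6) holds on the hull of $\Xi$. Taking $\xi=1$ shows that $\psi(0)$ is inside the disc. On the boundary circle, (5) and (6) give $y(|\psi-\psi_c|^2)'<0$. The solution therefore stays in the disc up to $y=1$.

To verify (6) along a segment $[\alpha,\beta]$, define

$$
E(\alpha,\beta)=\min_{\xi\in\Xi}\left\{\rho\operatorname{Re}\Big(3+\tfrac{\alpha+\beta}2\xi\Big)-\Big|\alpha\beta-\psi_c\Big(3+\tfrac{\alpha+\beta}2\xi\Big)\Big|\right\}.
$$

For $\gamma=(1-t)\alpha+t\beta$ we have

$$
(\gamma^2,\gamma)=(1-t)^2(\alpha^2,\alpha)+2t(1-t)\big(\alpha\beta,\tfrac{\alpha+\beta}2\big)+t^2(\beta^2,\beta).
$$

By convexity again, (6) holds on the whole segment if $E(\alpha,\alpha)$, $E(\alpha,\beta)$ and $E(\beta,\beta)$ are positive. The table lists these values, rounded down, for the six upper sides of $\mathcal K$.

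| $\alpha$ | $\beta$ | $\psi_c$ | $\rho$ | Case | $E(\alpha,\alpha)$ | $E(\alpha,\beta)$ | $E(\beta,\beta)$ |
|---|---|---|---|---|---|---|---|
| $3$ | $3+\frac32i$ | $0$ | $3.9$ | A | 2.7 | 1.6 | 0.4 |
| $3+\frac32i$ | $\frac{15}4+\frac{15}4i$ | $5i$ | $5$ | B | 0.4 | 0.1 | 0.4 |
| $\frac{15}4+\frac{15}4i$ | $\frac52+\frac{17}4i$ | $5i$ | $5$ | B | 0.4 | 2.7 | 1.6 |
| $\frac52+\frac{17}4i$ | $\frac14+\frac{17}4i$ | $-2+5i$ | $6$ | A | 0.1 | 4.1 | 0.3 |
| $\frac14+\frac{17}4i$ | $-\frac32+\frac52i$ | $-3+2i$ | $7$ | A | 0.7 | 4.0 | 1.1 |
| $-\frac32+\frac52i$ | $-\frac32$ | $-3+i$ | $7$ | A | 2.5 | 0.8 | 3.2 |

The two smallest entries are $5\big(\frac{53}8-\sqrt{349/8}\big)$, attained at $\xi=(4+i)/3$, and $\frac{49}2-\big|\frac{1045}{48}+11i\big|$, attained at $\xi=1+i/3$. The lower sides follow by conjugation.

*Step 3: the interior.* The discs are compact and avoid $[4,\infty)$. Hence there is $\delta_0>0$ such that $|\psi|\le12$ and $\operatorname{Re}\delta\ge\delta_0$ for $\gamma\in\partial\mathcal K$ and $0\le y\le1$.

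Let $[0,y_0)\subset[0,1)$ be the largest interval on which the solution exists, with $\operatorname{Re}\delta>0$, for all $\gamma\in\mathcal K$. By compactness $y_0>0$. For $y<y_0$, both $\psi$ and $\delta$ are holomorphic in $\gamma$ near $\mathcal K$, so the maximum principle extends the two bounds to $\mathcal K$. All the solutions therefore continue through $y_0$, and $y_0=1$. ∎

To recover the wave, set

$$
w=\frac y2(1+\gamma x+\delta),\qquad Z=1-\frac{\gamma y}2+\frac{y^2\psi}{2(1+\delta)},\qquad P=\frac{wZ}\sigma ,
$$

so that $1-w=xZ$. Expanding with $\delta^2=1-xy\psi$ gives

$$
4\big[w(1-w)-xy\delta w'\big]=x^2y^2\big[y\psi'+(3+\gamma\xi)\psi-\gamma^2\big]=0 .
$$

It follows that

$$
w'=\frac{wZ}{y\delta},\qquad P'=(\sigma x-c)w',\qquad Z'=-\frac{Z}{2\delta}\Big(\gamma+\frac{y\psi}{1+\delta}\Big).
$$

The last equation and $Z(0)=1$ show that $Z$ never vanishes. For real $\gamma\in(0,3]$, $w$ increases from $0$ to $1$ and $P$ solves (3), because $\sigma x=w(1-w)/P$. Hence $Z(1)$ is a holomorphic, zero-free extension of $Y$ to a neighbourhood of $\mathcal K$.

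## 4 Fisher-Stefan model: Complex speeds near $c=2$

Write $c=a+ib$ and consider the open set

$$
\mathcal D=\left\{c:\ |c|<2,\quad \gamma_1>\tfrac94,\quad b^2<\tfrac{11}{10},\quad b^2<\tfrac{11}5(a-1)\right\}.
$$

Our second parameter is $r=P/U$, which runs from $0$ to $\infty$. Put

$$
\Pi=1-cr+r^2,\qquad U=\Pi(1-\tau),\qquad H=r/\tau .
$$

With primes denoting $\mathrm d/\mathrm dr$, the differential equation in (3) becomes $U'=-rU/(\Pi\tau)$. Equivalent forms are

$$
\tau'=\frac{(1-\tau)\big(r+(2r-c)\tau\big)}{\Pi\tau},\qquad rH'=H-\frac{H(H-r)(H+2r-c)}{\Pi},\tag{7}
$$

and we take the holomorphic solution with $H(0)=\sigma$. Since $|c|<2$ implies $2-a>b^2/4$, we have

$$
\Pi_1>(1-r)^2+rb^2/4\qquad(r>0).\tag{8}
$$

We trap $\tau$ inside the Szegő curve [17], in the region

$$
\mathcal Z=\{\tau:\ \tau_1>0,\ \Lambda(\tau)<0\},\qquad \Lambda(\tau)=\log|1-\tau|+\tau_1 .
$$

For $t\ge0$ we have the elementary inequalities

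$$
\frac{1-t}{1+t}\le \mathrm e^{-2t}\le\min\left\{1-2t+2t^2,\ 1-\tfrac54t+\tfrac12t^2\right\},
$$

where both upper bounds follow from $\mathrm e^{2t}\ge1+2t+2t^2$. They give

$$
|\tau_2|\le\tau_1<\tfrac32,\quad \tau_2^2\le\tau_1\big(\tfrac34-\tfrac12\tau_1\big)\quad\text{on }\overline{\mathcal Z},\qquad \tau_2^2\ge\tau_1^2-\tau_1|\tau|^2\quad\text{on }\partial\mathcal Z.\tag{9}
$$

**Lemma 4.** *For $c\in\mathcal D$, the solution of (7) exists and satisfies $\tau\in\mathcal Z$ for all $r>0$. Moreover, $H_1>h:=\frac32-r$ for $0\le r\le\frac34$.*

*Proof.* Both properties hold for small $r>0$, since $\sigma_1\ge\sqrt{\gamma_1}>3/2$ and $\Lambda=-\frac12r^2\operatorname{Re}\gamma^{-1}+\mathcal O(r^3)$. We examine the two ways in which they could first fail.

*Step 1: the curve $\partial\mathcal Z$.* From (7), $\Lambda'=-S/|\Pi|^2$, where

$$
S=\Pi_1M+\tau_1\big[(2-a)\Pi_1+rb^2\big]+b(1-r^2)\tau_2,\qquad M=r-2(1-r)\tau_1 .
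$$

The square bracket is at least $b^2(1+r)^2/4$. By (8) and the arithmetic-geometric mean inequality, $S>0$ provided that

$$
M>0,\qquad M\Big(\tau_1+\frac{rM}{(1+r)^2}\Big)\ge\tau_2^2 .\tag{10}
$$

This holds at $\tau=0$. For $r\ge3/4$ it holds on all of $\overline{\mathcal Z}$ by (9), because $M\ge\frac34-\frac12\tau_1$.

Now let $r\le3/4$, $\tau\in\partial\mathcal Z\setminus\{0\}$ and $H_1\ge h$. By (9), $H_2^2\ge H_1(H_1-r)$. Therefore

$$
\eta:=M/\tau_1=H_1+H_2^2/H_1-2+2r\ge1-r>0 .
$$

The second inequality in (10) is equivalent to

$$
H_1\Big(1+\eta+\frac{r\eta^2}{(1+r)^2}\Big)\ge\eta+2-2r .
$$

Since $H_1\ge h$, it suffices to show that

$$
\big(\tfrac12-r\big)(\eta-1)+\frac{hr\eta^2}{(1+r)^2}\ge0 .
$$

For $r\le1/2$ the left side increases with $\eta$, and at $\eta=1-r$ it equals $r(1-4r+5r^2)/(1+r)^2>0$. For $1/2\le r\le3/4$, use $\eta-1\le\eta^2/4$ and $4hr\ge2>(r-\frac12)(1+r)^2$. Thus $S>0$ in every case.

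*Step 2: the line $H_1=h$.* Let $0<r\le3/4$, $\tau\in\mathcal Z$ and $H=h+iv$. By (9), $|v|\le h$. Define

$$
j=\tfrac32-2r,\qquad \nu=hj-\tfrac32r,\qquad k=3(1-r)\big(1-\tfrac32r\big)-rhj,
$$

$$
B=\tfrac32\Pi_1-hj\big(\tfrac32+r-a\big),\qquad W=\tfrac92-a-2r .
$$

Here $B$ is affine in $a$, with slope $\nu$. Equation (7) gives $r|\Pi|^2(H_1-h)'=F$, where

$$
F=\Pi_1B-r\nu b^2+(\Pi_1W+rb^2)v^2-(k+rv^2)bv .
$$

We claim that $F>0$.

*The range $1/2\le r\le3/4$.* Here $\nu\le-r^2$ and $W\ge1$. Since $h\le1$ and $j(r-\frac12)\le(1-r)^2/4$,

$$
B\ge B|_{a=2}=\tfrac32(1-r)^2-hj\big(r-\tfrac12\big)\ge(1-r)^2 .
$$

The first three terms of $F$ therefore sum to at least

$$
\big[(1-r)^4+rb^2v^2\big]+\big[r^3b^2+(1-r)^2v^2\big],
$$

which is positive and at least $2\sqrt r(1-r)|bv|$.

On the other hand, $|k+rv^2|\le\frac43(1-r)$. For the upper bound, $k+rh^2=3-\frac{15}2r+6r^2-r^3$ is convex, so it suffices to check the endpoints. For the lower bound, $k\ge-(\frac38+\frac9{16})(1-r)$. As $2\sqrt r>4/3$, we obtain $F>0$.

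*The range $0<r\le1/2$.* We have

$$
B|_{a=1}=\tfrac38-\tfrac32r+5r^2-2r^3>0,\qquad B|_{a=2}>0,
$$

so $B>0$ for $1\le a\le2$. Also $C:=\Pi_1W-rh^2/4\ge1/4$. Using $b^2-bv\ge-h^2/4$ and minimising over $v$ gives

$$
F\ge\Pi_1B-b^2\Big(r\nu+\frac{k^2}{4C}\Big).\tag{11}
$$

Let $R_a$ be $4C$ times the right side of (11) at $b^2=11/10$. It is a polynomial in $r$. With $s=r-\frac14$, $t=r-\frac13$ and coefficients rounded to the digits shown,

$$
\begin{aligned}
R_{3/2}={}&0.328-0.977s+47.5s^2-176.3s^3+348.8s^4-384.0s^5+249.65s^6-99s^7+18s^8,\\
R_2={}&0.045-0.269t+26.5t^2-166.0t^3+388.2t^4-455.7t^5+296.1t^6-109t^7+18t^8 .
\end{aligned}
$$

Since $|s|\le1/4$, each odd term of $R_{3/2}$ is dominated by the term before it, so $R_{3/2}>0$. Clearly $R_2>0$ for $t\le0$. For $0<t\le1/6$,

$$
R_2\ge(0.044-0.27t+t^2)+t^2(25-167t+312t^2)>0,
$$

because both quadratics have negative discriminant.

It remains to pass from these two values of $a$ to all of $\mathcal D$. If $\nu\le0$, the right side of (11) decreases with $a$. At $a=2$ it is affine in $b^2$ and positive at $b^2=0$ and $b^2=11/10$, so $F>0$.

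If $\nu>0$, we need $b^2\Theta(a)<1$, where

$$
\Theta(a)=\frac{r\nu+k^2/(4C)}{\Pi_1B}.
$$

As a quadratic in $a$, $C$ has two real roots, both greater than $2$. Each term of $\Theta$ is thus a nonnegative multiple of the reciprocal of a product of positive affine functions. Hence $\Theta$ is convex, and $\Theta<10/11$ on $[\frac32,2]$.

For $1<a\le\frac32$, both $\Pi_1$ and $C$ are at least their values at $a=\frac32$, and $B\ge2(a-1)B|_{a=3/2}$. Hence $\Theta(a)<5/(11(a-1))$. In both ranges of $a$, the definition of $\mathcal D$ gives $b^2\Theta<1$. This proves the claim.

*Step 3: continuation.* Suppose that the conclusions hold on a maximal interval $(0,r_0)$ with $r_0<\infty$. By Step 1 and compactness, $\Lambda'<0$ whenever $r$ is close to $r_0$ and $\Lambda$ is close to zero. So $\tau$ stays in a compact subset of $\mathcal Z$ as $r\to r_0$, and the solution continues in $\mathcal Z$ past $r_0$. We must then have $r_0\le3/4$ and $H_1=h$ at $r_0$, with $(H_1-h)'\le0$. This contradicts Step 2. ∎

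We now let $r\to\infty$. By uniqueness, $T=1-\tau$ never vanishes, and

$$
T'/T=-(r/\tau+2r-c)/\Pi .
$$

In $\mathcal Z$ we have $\operatorname{Re}\tau^{-1}>1/2$ and $|\arg\tau|\le\pi/4$. Hence $\operatorname{Re}(T'/T)\le-2/r$ for large $r$, and $T=\mathcal O(r^{-2})$ uniformly on $\mathcal D$. Consequently

$$
\frac{(rU)'}{rU}=\frac1r-\frac{r}{\Pi\tau}=\mathcal O(r^{-2}).
$$

Thus $rU$ converges uniformly to a bounded, zero-free holomorphic function on $\mathcal D$.

For real $c\in(1,2)$ we have $0<\tau<1$, so $U$ decreases from $1$ to $0$ and $P=rU$ solves (3). Therefore $\sigma\lim_{r\to\infty}rU$ extends $Y$ to $\mathcal D$. For these real speeds, integrating $U'/U\le-r/\Pi$ also gives

$$
0<P(1)\le\exp\Big(-\frac c2\int_0^\infty\frac{\mathrm dr}{\Pi}\Big)\le\exp\Big(-\frac{\pi c}{2\sqrt{4-c^2}}\Big).\tag{12}
$$

## 5 Fisher-Stefan model: Convergence of the series

*Proof of Proposition 2.* We first show that every point of $\Omega\setminus\operatorname{int}\mathcal K$ corresponds to a speed in $\mathcal D$. By symmetry, take $\gamma_2\ge0$.

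Applying $4|\gamma|\le2t+2|\gamma|^2/t$ with $t=2,4,5$ shows that on $\Omega$

$$
\gamma_1>-\tfrac32,\qquad |\gamma-2|^2<18,\qquad \big|\gamma-\tfrac53\big|^2<\tfrac{160}9 .
$$

In particular, $\gamma_2<\gamma_1+4$, $\gamma_2<17/4$ and $2\gamma_1+5\gamma_2<105/4$. A point of $\Omega\setminus\operatorname{int}\mathcal K$ must therefore satisfy

$$
\gamma_1\ge\max\big\{3,\ \tfrac52+\tfrac13\gamma_2\big\}.\tag{13}
$$

It follows that $\gamma_2<15/4$ and $\phi:=\arg\gamma<\pi/4$. Since $|c|^2=|\gamma|+|\gamma|^{-1}-2\cos\phi<4$,

$$
b^2=(|\gamma|+|\gamma|^{-1}+2)\sin^2\frac\phi2\le(3+\cos\phi)(1-\cos\phi)\le\tfrac52-\sqrt2<\tfrac{11}{10}.
$$

Next, $a>0$, and $c^2=\gamma-2+\gamma^{-1}$ together with (13) gives

$$
a^2-b^2>\max\big\{1,\ \tfrac12+\tfrac23ab\big\}.
$$

The remaining condition, $b^2<\frac{11}5(a-1)$, is now immediate if $a\le6/5$ or $a\ge3/2$. If it failed for some $a$ in between, we would have $b>0.66$, and so

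$$
a^2-b^2-\tfrac23ab<a^2-2.64a+2.2<\tfrac12,
$$

a contradiction. Hence $c\in\mathcal D$.

On $\partial\mathcal K\cap\Omega$ equality holds in (13), and $|c|$ increases with $|\gamma_2|$ along that broken line. So $\partial\mathcal K\cap\Omega$ is a connected arc through $\gamma=3$. The extensions of Sections 3 and 4 are both holomorphic near this arc, and they agree for real $\gamma$ just below $3$. By the identity theorem they agree near the whole arc, and they join to give the required function. ∎

*Proof of Theorem 1.* We first identify the formal expansions as Taylor series. The function $R=P/w$ satisfies the Briot-Bouquet equation

$$
wR'=(1-w)/R-R-c,\qquad R(0)=1/\sigma .
$$

At $c=0$ the solution $R=\sqrt{1-2w/3}$ has no zero on $[0,1]$. So $P$ is holomorphic in $c$ near $0$, uniformly in $w$, and regular perturbation produces its Taylor coefficients. The same argument applies to $q/w$ near $\theta=0$, where $q/w\equiv1$. It also covers (2), because $c^{-2}$ is a local holomorphic coordinate at $\theta=0$.

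(i) We have $q(1)=(1-\theta)Y$ and $\kappa=(2\theta-1)/q(1)$. If $|\theta|<\theta_*$, then $|\gamma|<\gamma_*$ and

$$
|\gamma-1|^2-4|\gamma|=2+2|\gamma|^2-|1+\gamma|^2-4|\gamma|<(2-\theta_*^{-2})|\gamma|^2-4|\gamma|+2 .
$$

The last expression is convex in $|\gamma|$, negative at $1$ and zero at $\gamma_*$. Thus either $\gamma\in\Omega$, or $|\gamma|\le1$ and $\gamma\in\operatorname{int}\mathcal K$. By Proposition 2, $q(1)$ is bounded, holomorphic and zero-free for $|\theta|<\theta_*$. This gives (4), and Cauchy's estimate gives the coefficient bound. By (12), $q(1)$ vanishes to infinite order as $\theta\to\theta_*^-$, so it is not holomorphic at $\theta_*$.

(ii) By Proposition 2, $\kappa=(\gamma-1)/Y$ is holomorphic for $|c|<2$. By (12), $\kappa\to\infty$ as $c\to2^-$.

(iii) As a function of $\gamma$, $\kappa$ is holomorphic near the closed unit disc, so its Taylor coefficients are absolutely summable. Put $\zeta=c^{-2}=\gamma/(1-\gamma)^2$. The inverse branch containing the speeds $c\le-2$ is

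$$
\gamma=\sum_{n\ge1}\frac{(-1)^{n-1}}{n+1}\binom{2n}{n}\zeta^n .
$$

The moduli of these terms sum to $1$ when $|\zeta|=1/4$. The composed series, which is (2), therefore converges absolutely to $\kappa$ for $|\zeta|\le1/4$.

Suppose that its radius exceeded $1/4$. Then $\kappa$ would be a function of $\zeta$ near $\gamma=-1$, and hence invariant under $\gamma\mapsto1/\gamma$ near the whole unit circle. It would extend holomorphically to the Riemann sphere and so be constant. But it equals $-1$ at $\gamma=0$ and $0$ at $\gamma=1$. ∎

## 6 Fisher-KPP and Porous-Fisher models: Large-speed expansions

For smooth fronts, Canosa [18] introduced the expansion $U=\sum c^{-2n}U_n(z/c)$ with $U(0)=1/2$, and [8] gives its Porous-Fisher analogue. These are singular perturbations, so divergence is to be expected. We include a short proof for comparison.

The scaled flux $p=-cU^{m-1}\,\mathrm dU/\mathrm dz$ satisfies

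$$
p=w(1-w)^m-c^{-2}p\,\frac{\mathrm dp}{\mathrm dw},
$$

where $m=1$ for the Fisher-KPP model and $m=2$ for the Porous-Fisher model. Its formal solution is $\sum c^{-2n}p_n(w)$, with

$$
p_0=w(1-w)^m,\qquad p_{n+1}=-\sum_{j=0}^np_jp_{n-j}' .
$$

**Proposition 5.** *For $m=1$ and even $n$, $|U_n'(0)|\ge2(n+1)!\,\pi^{-n-2}$. Thus the series for the slope at $U=1/2$ diverges at every speed. For $m=2$ and almost every $w$, the flux series diverges at every speed.*

*Proof.* For $m=1$, uniqueness of the formal solution gives $U_n'(0)=-p_n(1/2)$. Put $w=\frac12+is$ and $p_n=i^n\tilde p_n(s)$. Then $\tilde p_0=\frac14+s^2$ and $\tilde p_{n+1}=\sum_j\tilde p_j\tilde p_{n-j}'$. All coefficients are nonnegative, so $\tilde p_n$ dominates $(\tilde p_0\,\mathrm d/\mathrm ds)^n\tilde p_0$ coefficient by coefficient.

With $s=\frac12\tan(t/2)$, the operator $\tilde p_0\,\mathrm d/\mathrm ds$ becomes $\mathrm d/\mathrm dt$, and

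$$
\tilde p_0=\tfrac14\sec^2(t/2)=\sum_{l\text{ odd}}(t-l\pi)^{-2}.
$$

Differentiating $n$ times at $t=0$ gives the bound.

For $m=2$, induction shows that $p_n$ has degree $2n+3$ and leading coefficient $(-1)^n\ell_n$, with $\ell_{n+1}\ge(2n+3)\ell_n$. Hence $\ell_n\ge n!$. Pólya's inequality [19] states that a monic polynomial of degree $d$ has modulus at most $\epsilon$ on a real set of measure at most $4\epsilon^{1/d}$. For each $A>0$, the set where $|p_n|\le A^n$ therefore has measure at most $4(A^n/n!)^{1/(2n+3)}$, which tends to zero. Convergence at $w$ requires $|p_n(w)|\le A^n$ for some integer $A$ and all $n\ge1$, so it can occur only on a null set. ∎

## 7 Discussion

The expansions (1) and (2) were derived in two limits, yet together they give the Stefan coefficient of every Fisher-Stefan wave, and their ranges meet exactly at $c=-2$. Formula (4) covers all these waves at once and requires only rational arithmetic to generate. At a fixed speed, truncating its denominator after $N$ terms gives an error $\mathcal O((\theta/\theta_*)^N)$, so more terms are needed as $c$ approaches $2$.

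Theorem 1 concerns the relationship between speed and Stefan coefficient. It does not assert that the slow-wave series for $P(w)$ has radius $2$ at each fixed $w<1$, and it says nothing about the stability of the waves. The proof also uses the logistic form of the source term. For both moving boundary models treated here, the radius of the slow-wave series equals the minimum wave speed of the model without a moving boundary. We do not know for which other growth laws and diffusivities this remains true.

## Appendix: Porous-Fisher-Stefan model

In this model [8,9] the flux $-\partial u/\partial x$ is replaced by $-u\,\partial u/\partial x$, in both the equation and the Stefan condition. With $P=-UU'$, the waves satisfy (3) with $w(1-w)^2$ in place of $w(1-w)$, and they have speeds $c<1/\sqrt2$. These speeds correspond to $0<\gamma<2$. Uniqueness, and the identification of the slow-wave series as a Taylor series, follow as before.

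**Theorem 6.** *For the Porous-Fisher-Stefan model, the slow-wave series $\kappa=\sqrt6\,c+\cdots$ has radius of convergence exactly $1/\sqrt2$. When re-expanded in powers of $\gamma-1$, it converges to $\kappa(c)$ for every $c<1/\sqrt2$.*

*Proof.* Let $|\gamma-1|<1$ and put $\epsilon=2-\gamma$. Then $|\gamma|<2$, $\operatorname{Re}\gamma>|\gamma|^2/2$ and $\operatorname{Re}\epsilon^{-1}>1/2$. With $x=1-y$, consider the Briot-Bouquet problem

$$
y\chi'=y-\frac\chi N,\qquad \chi(0)=0,\qquad G=2+\gamma x+\gamma\chi,\qquad N=\frac y\epsilon+x-\frac{x(1+\gamma x)}G .
$$

Initially $N=1/(2+\gamma)$. As long as $\operatorname{Re}N>0$, we have $|\chi|\le y$. Moreover,

$$
|2+\gamma x|^2\ge4+|\gamma|^2(2x+x^2)\ge|\gamma|^2(1+x)^2 .
$$

It follows that

$$
|G|\ge\max\Big\{2-|\gamma|,\ \frac{2x}{1+x}|2+\gamma x|\Big\},\qquad \operatorname{Re}N\ge\frac{1+x}2\Big(1-\frac{|1+\gamma x|}{|2+\gamma x|}\Big)>0 .
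$$

Hence $\chi$ exists on $[0,1]$ and is holomorphic in $\gamma$.

For real $\gamma\in(0,2)$ we have $0\le\chi\le y$. Put $t=\epsilon/G>0$ and $w=y/(y+xt)$. Differentiation gives $w'=w/(yGN)>0$ and $t'=\gamma\chi t/(yGN)$. Thus $w$ increases from $0$ to $1$, and

$$
w\frac{\mathrm dt}{\mathrm dw}=\epsilon-(2+\gamma x)t,\qquad x=\frac{1-w}{1-w+wt}.
$$

This is the travelling wave equation written for $P=w(1-w+wt)/\sigma$. Therefore

$$
\kappa=\frac{(\gamma-1)\big(2+\gamma\chi(1)\big)}{2-\gamma}.
$$

This function is holomorphic for $|\gamma-1|<1$, which proves the second assertion.

If $|c|<1/\sqrt2$, then $|\gamma-1|^2<|\gamma|/2$. This forces $|\gamma|<2$ and then $|\gamma-1|<1$, so the slow-wave series has radius at least $1/\sqrt2$. Finally, $\chi(1)\ge0$ shows that $\kappa\to\infty$ as $c\to1/\sqrt2$ from below. ∎
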